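\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Fb}{\overline{\mathbf{F}}_p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\case}[2]{\medskip\noindent\textbf{#1:} \textit{#2}\ }

\begin{document}
\title{Torsion points on all Fermat quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cuspidal torsion packet on every abelian cover of $\PP^1$ of
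genus at least $2$ that is unramified outside $\{0,1,\infty\}$. It consists of
the cusps, except for one hyperelliptic family and six further covers, where we
list the other points. This contains Arul's classification for $y^n=x^d+1$ with
$n$ and $d$ coprime, and the proof needs no computer. We also show that every
other torsion packet is a single point when the cover has degree greater than
$5005$. For $y^n=x^d+1$ this holds as soon as $\max\{n,d\}\ge 45$.
\end{abstract}

\maketitle

\section{Introduction and summary of new results}

\begin{definition}
Let $\C$ be a smooth projective connected complex curve and let $B\in\C$. The
\emph{torsion packet} $T_B(\C)$ is the set of $P\in\C$ for which $[P-B]$ has
finite order in the jacobian of $\C$.
\end{definition}

\begin{theorem}[Raynaud \cite{Ray}]
On a curve of genus at least $2$, every torsion packet is finite.
\end{theorem}

We compute these finite sets for the quotients of the Fermat curves
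$F_N\colon x^N+y^N=1$.

\begin{definition}
Let $\Gamma=\{(a,b,c)\in(\Q/\Z)^3: a+b+c=0\}$, and let $A\subset\Gamma$ be a
finite subgroup of exponent $N$, with preimage $\Lambda\subset\Q^3$. On $F_N$
put $t=x^N$, and for $\lambda=(a,b,c)\in\Lambda$ put
\[
y_\lambda=t^a(1-t)^b=x^{Na}y^{Nb}.
\]
The \emph{Fermat quotient} $\C_A$ is the smooth projective curve with function
field $\Q(y_\lambda:\lambda\in\Lambda)$. We write $g$ for its genus and $\J_A$
for its jacobian.

For positive integers $r,s,u$ with no common factor, $[r,s,u]$ denotes the group
generated by $(r,s,u)/N$, where $N=r+s+u$. Its curve is $y^N=t^r(1-t)^s$.
\end{definition}

The map $t\colon\C_A\to\PP^1$ is geometrically Galois with group
$G=\Hom(A,\mu_N)$, and every abelian cover unramified outside $\{0,1,\infty\}$
arises in this way. Throughout, we set
\[
(X,Y,Z)=(t,\,1-t,\,-1).
\]
Permuting the coordinates of $\Gamma$ gives a geometrically isomorphic curve,
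with $(X:Y:Z)$ permuted accordingly. The curve $y^n=x^d+1$, with $t=-x^d$,
corresponds to the group generated by $(1,0,-1)/d$ and $(0,1,-1)/n$.

\begin{definition}
The \emph{cusps} of $\C_A$ are the points above $t=0,1,\infty$. They lie in a
single torsion packet, since this is so on $F_N$ \cite{Roh}. We call the members
of this \emph{cuspidal packet} simply \emph{torsion points}, and we call a
torsion point \emph{exceptional} if it is not a cusp. The cuspidal packet is
stable under $G$, so the exceptional torsion points form the full preimage of a
set of values of $t$. We denote this set by $T(A)$.
\end{definition}

\begin{theorem}\label{main}
Suppose that $\C_A$ has genus at least $2$. Then $T(A)$ is empty unless, after a
permutation of the coordinates, $A$ occurs in the following table.
\[
\begin{array}{l|c|l|l}
A & g & \C_A & T(A)\\ \hline
{[1,1,3]} & 2 & y^5=t(1-t) & 1/2,\ (1\pm\sqrt5)/2\\
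{[1,1,N-2]},\ N\ge6 & \lfloor (N-1)/2\rfloor & y^N=t(1-t) & 1/2\\ \hline
{[2,5,3]} & 2 & y^2=x^5+1 & -4\\
{[1,3,4]} & 2 & y^2=x^5+x & (2\pm\sqrt3)/4\\
{[1,2,4]} & 3 & \text{Klein quartic} & \text{the roots of } t^3-8t^2+5t+1\\
{[1,5,2]} & 3 & \text{Fermat quartic} & 1/2\\
{[4,3,5]} & 3 & y^4=x^3+1 & -8\\
A_{16}=[1,1,6]+[1,5,2] & 5 & \text{a cover of degree }16 & 1/2
\end{array}
\]
\end{theorem}

Only $[2,5,3]$ and $[4,3,5]$ in this table are generated by elements having a
zero coordinate. We therefore obtain the following.

\begin{corollary}\label{catalan}
Let $n,d\ge2$ be any integers such that $y^n=x^d+1$ has genus at least $2$. This
curve has an exceptional torsion point if and only if $\{n,d\}$ is $\{2,5\}$ or
$\{3,4\}$.
\end{corollary}

For coprime $n$ and $d$, Corollary \ref{catalan} is the main theorem of Arul
\cite{Arul}, whose proof is completed by computer calculations. Before that,
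Coleman \cite{Col86} had treated $y^2=x^5+1$, Voloch \cite{Vol} had treated
$y^2=x^6+1$, and Grant and Shaulis \cite{GS} had treated $y^2=x^\ell+1$ for
primes $\ell\ge7$. The Fermat curves were settled by Coleman, Tamagawa and
Tzermias \cite{CTT}, who also treat non-hyperelliptic quotients of prime degree.
These results pass to covers, but they do not reach families such as
$y^\ell=x(x^{\ell^k}+1)$ or $y^2=x(x^{2\ell}+1)$. The problem for general $A$
was studied by Coleman \cite{Col89}, who proved that the cuspidal packet is
unramified at the primes not dividing $6N$. The points in the table come from
classical geometry or from \cite{Col86}. What is new in Theorem \ref{main} is
that there are no others.

Our proof begins as Arul's does, with Galois elements that act as scalars. They
show that torsion points are unramified at suitable primes $p$. We then replace
his study of torsion fields and Weierstrass weights by a congruence for $p$-adic
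integrals. The use of these integrals to find torsion points is due to Coleman
\cite{Col85,Col86,Col89}. The idea of testing unramified points modulo $p^2$ is
due to Raynaud \cite{Ray} and Buium \cite{Bui}, and was made explicit in examples
by Voloch \cite{Vol}.

The holomorphic differentials on $\C_A$ correspond to the lattice points in a
triangle. Cut this triangle into $p^2$ small ones. We show that each upright
small triangle containing a lattice point imposes an equation on $T(A)$, and
that this equation does not depend on $A$ or on the lattice point. The equations
of two neighbouring triangles are incompatible. This leaves a short list of
small groups, which we check by hand.

The same congruence applies to other basepoints.

\begin{theorem}\label{second}
Suppose that $\C_A$ has genus at least $2$ and that one of the following holds:
\begin{enumerate}
\item $\#A>5005$, which is automatic if $g\ge2503$;
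\item $\C_A$ is the curve $y^n=x^d+1$ with $\max\{n,d\}\ge45$;
\item $\C_A=F_N$ with $N\ge21$.
\end{enumerate}
Then $T_B(\C_A)=\{B\}$ for every point $B$ outside the cuspidal packet.
\end{theorem}

Together, the two theorems give every torsion packet on all but finitely many
Fermat quotients of genus at least $2$. Some restriction in Theorem \ref{second}
is needed, because a curve of genus $2$ has infinitely many packets with more
than one point \cite{BP}. We do not claim that its numerical bounds are optimal,
and we do not determine the non-cuspidal packets of the remaining curves.

\section{Tools from geometry}

\subsection{Differentials and cusps}

\begin{definition}
Let $\Delta=\{(a,b,c)\in\mathbf{R}_{>0}^3:a+b+c=1\}$, an open triangle with
vertices $e_1,e_2,e_3$. An \emph{interior point} of $A$ is an element
$\lambda=(a,b,c)$ of $\Lambda\cap\Delta$. For such $\lambda$ put
\[
w_\lambda=y_{\lambda-e_2}=t^a(1-t)^{b-1},\qquad
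\omega_\lambda=w_\lambda\,dt/t.
\]
Let $O\in\C_A(\Q)$ be the image of the cusp $(0,1)$ of $F_N$.
\end{definition}

\begin{lemma}\label{basic}\hfill
\begin{enumerate}
\item The $\omega_\lambda$ form a basis of the holomorphic differentials. The
eigenspace of $H^1(\C_A,\mathbf{C})$ for a character $\chi\in A$ of $G$ has
dimension $1$ if no coordinate of $\chi$ vanishes, and is zero otherwise. In
particular, $\#A\ge2g+1$.
\item If $p\nmid N$, then $\C_A$ has a smooth model over $\Z_p$ on which $t$ is
finite, and \'etale outside $0,1,\infty$. The cusps are unramified at $p$.
\item Let $g\ge2$ and let $K$ be a canonical divisor. Then $P$ is a torsion
point if and only if $[(2g-2)P-K]$ has finite order. Hence every automorphism of
$\C_A$ preserves the cuspidal packet.
\item The set $T(A)$ is Galois stable, and $T(A)\subseteq T(A')$ for every
subgroup $A'\subseteq A$.
\end{enumerate}
\end{lemma}

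\begin{proof}
Parts (1) and (2) are classical for $F_N$ and follow for $\C_A$ by taking the
quotient. Part (3) holds because the divisor of $dt/t$ is supported on the
cusps. For (4), note that $O$ is rational and that $\C_A\to\C_{A'}$ induces a
homomorphism of jacobians.
\end{proof}

\begin{definition}
Let $S=\{c=0\}$ and $D=\{a=b\}$. These are subgroups of $\Gamma$ isomorphic to
$\Q/\Z$. Let $S_n$ and $D_n$ be their subgroups of order $n$. A group obtained
from some $S_n$ (respectively $D_n$) by permuting the coordinates is a
\emph{side group} (respectively a \emph{diagonal group}).
\end{definition}

Side groups give curves of genus $0$. For $n\ge5$, the curve of $D_n=[1,1,n-2]$
is hyperelliptic.

\subsection{Maps of small degree}

We use the following case of the Castelnuovo--Severi inequality
\cite[Theorem 3.11.3]{Sti}: if two functions of degrees $d_1$ and $d_2$ generate
the function field, then $g\le(d_1-1)(d_2-1)$.

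\begin{lemma}\label{trigonal}
Suppose that $g\ge5$, or that $\C_A$ is hyperelliptic and $g\ge3$. If $P$ is not
a cusp and $3P\sim3P'$, then $P=P'$.
\end{lemma}

\begin{proof}
Otherwise there is a function of degree $3$ that is totally ramified at $P$. In
the hyperelliptic case the inequality gives $g\le2$. If $g\ge5$, it shows that
the function is unique up to an automorphism of $\PP^1$. The function is then
totally ramified at all $\#A\ge2g+1$ points of the $G$-orbit of $P$, whereas the
Riemann--Hurwitz formula allows at most $g+2$ such points.
\end{proof}

\begin{lemma}\label{hyper}
If $\#A$ is odd and $\C_A$ is hyperelliptic of genus at least $2$, then $A$ is
diagonal.
\end{lemma}

\begin{proof}
Let $\iota$ be the hyperelliptic involution. The abelian group $G$ has odd order
and acts faithfully on $\C_A/\iota\simeq\PP^1$. It therefore fixes two points
and acts freely elsewhere. The points of $\C_A$ above these two are fixed by
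$G$, and all other points have trivial stabilizer. Since $g>0$, each of
$0,1,\infty$ is a branch point of $t$. So there are exactly three cusps, and
$\iota$ exchanges two of them. As $\iota$ commutes with $G$, the local
monodromies at these two cusps are the same element of $G$. This says that two
coordinates agree on $A$.
\end{proof}

\section{Galois action on the torsion of $\J_A$}

Given a prime $p\nmid N$, fix an embedding $\overline{\Q}\subset\mathbf{C}_p$.
Let $W=W(\Fb)\subset\mathbf{C}_p$ be the ring of Witt vectors, with Frobenius
$\sigma$. A bar denotes reduction. We use two standard facts. Inertia at $p$
fixes the torsion of $\J_A$ of order prime to $p$. A torsion element of
$\J_A(W)$ with trivial reduction is zero if $p$ is odd, and is killed by $2$ if
$p=2$.

The next lemma extends a construction that Arul \cite{Arul} carries out for
$y^n=x^d+1$.

\begin{lemma}\label{scalar}
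Let $p\nmid N$ and $r\in\Z_p^\times$. Some $\tau_r\in\Gal(\overline\Q/\Q)$ acts
as $r$ on $\J_A[p^\infty]$ and trivially on the torsion of order prime to $p$.
\end{lemma}

\begin{proof}
Choose $h$ whose $p$-adic cyclotomic character is $r$ and whose other cyclotomic
characters are $1$. Then $h$ fixes $\mu_N$, so it commutes with $G$. It therefore
acts by a scalar $h_\chi$ on each eigenline $V_\chi$ of
$V_\ell\J_A\otimes\overline\Q_\ell$. Complex conjugation $\kappa$ inverts $G$,
so it exchanges $V_\chi$ and $V_{-\chi}$. Hence $\tau_r=h\kappa h\kappa^{-1}$
acts on $V_\chi$ by $h_\chi h_{-\chi}$. By the Weil pairing, this is the
$\ell$-adic cyclotomic character of $h$.
\end{proof}

\begin{definition}
Let $g\ge2$. A prime $p\nmid N$ is \emph{admissible} for $A$ if $p\ge5$, or if
$p=3$ and $\C_A$ satisfies the hypothesis of Lemma \ref{trigonal}.
\end{definition}

For $p\ge5$ the following is a theorem of Coleman \cite{Col89}; see \cite{Min}
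for general curves. The relation used in the proof is the usual one for almost
rational points \cite{BR}.

\begin{lemma}\label{unram}
Let $g\ge2$. An exceptional torsion point $P$ is unramified at every admissible
prime. If $\#A$ is odd and $A$ is not diagonal, it is also unramified at $2$.
\end{lemma}

\begin{proof}
Let $p$ be the prime in question and let $P'$ be a conjugate of $P$ under
inertia. Then $[P'-P]$ has $p$-power order. If $p=2$, the curve is not
hyperelliptic, by Lemma \ref{hyper}. So if $P$ is a hyperelliptic branch point,
then $p$ is odd, and $2P\sim2P'$ gives $P=P'$.

Otherwise, $2P$ is the only effective divisor in its class. Let $\xi_p$ be the
$p$-primary part of $[P-O]$. For $p\ne3$ we have $\tau_3P+\tau_{-1}P\sim2P$, so
$\tau_{-1}P=P$ and $2\xi_p=0$. For $p=3$ we have $\tau_4P+\tau_{-2}P\sim2P$, so
$3\xi_p=0$. Thus $P\sim P'$ if $p\ge5$, and $pP\sim pP'$ if $p\le3$. Lemmas
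\ref{trigonal} and \ref{hyper} give $P=P'$.
\end{proof}

\begin{corollary}\label{odd}
Suppose that $g\ge2$, that $\#A$ is odd, and that $A$ is not diagonal. Then
$T(A)$ contains no rational number. In particular, $\#T(A)\ne1$.
\end{corollary}

\begin{proof}
Take $p=2$. A rational number reduces to $0$, $1$ or $\infty$. So an exceptional
torsion point $P$ above it has the same reduction as some cusp $C$. Both points
lie in $\C_A(W)$, so $2P\sim2C$. This contradicts Lemma \ref{hyper}.
\end{proof}

\section{Frobenius action on the $p$-adic integrals of $\C_A$}

In this section $p$ is an odd prime not dividing $N$. Congruences are modulo the
maximal ideal of the ring of integers of $\mathbf{C}_p$.

\subsection{The Laurent polynomials $\Phi_u$}

\begin{definition}
A \emph{digit} is a triple $u=(i,j,k)$ of nonnegative integers with sum $p-1$.
Put $\Delta_u=(u+\Delta)/p$. We call $u$ a \emph{digit of $A$} if $\Delta_u$
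contains an interior point $\lambda$, that is, if $u=\lfloor p\lambda\rfloor$
coordinatewise. Write $\|\cdot\|$ for the maximum norm. Two digits are
\emph{adjacent} if $\|u-u'\|=1$.

Define $\Phi_u\in\Z_{(p)}[t,t^{-1}]$ by
\[
t\,\Phi_u'(t)=1-(-1)^i\binom{i+k}{i}^{-1}t^{-i}(1-t)^{i+k},\qquad \Phi_u(1)=0.
\]
This makes sense because the right side has no constant term and its exponents
lie in $[-i,k]$.
\end{definition}

\begin{lemma}\label{phi}
Let $u=(i,j,k)$ and $u'=(i',j',k')$ be distinct digits. Let $\Sigma$ be the set
of roots of $\Phi_u-\Phi_{u'}$ in $\Fb\setminus\{0,1\}$.
\begin{enumerate}
\item We have $\#\Sigma<\|u-u'\|$.
\item For $v\in\Z_{\ge0}^3$ with sum $p-2$, put
$M_v=v_1!\,v_2!\,v_3!\,Y^p/(X^{v_1+1}Y^{v_2+1}Z^{v_3+1})$. Then
\[
\Phi_{v+e_3}-\Phi_{v+e_2}\equiv XM_v,\quad
\Phi_{v+e_1}-\Phi_{v+e_3}\equiv YM_v,\quad
\Phi_{v+e_2}-\Phi_{v+e_1}\equiv ZM_v.
\]
\item If $k=k'$ and $i<i'$, then the elements of $\Sigma$ satisfy
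\[
\sum_{r=i}^{i'-1}r!\,(i+j-1-r)!\,(Y/X)^r=0.
\]
\item If $u'=u+(1,2,-3)$, then the elements of $\Sigma$ satisfy
\[
(k-1)(k-2)Y^2-(i+1)(k-2)YZ-(i+1)(j+1)Z^2=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The reduction of $\Phi_u$ has poles of exact orders $i$ and $k$ at $0$ and
$\infty$, so $\Phi_u\not\equiv\Phi_{u'}$. The difference has exponents in
$[-\max(i,i'),\max(k,k')]$. It vanishes at $1$ to order at least $p-\max(j,j')$,
as one sees by differentiating in characteristic zero. Hence
\[
\#\Sigma\le\max(i,i')+\max(j,j')+\max(k,k')-p=\|u-u'\|-1.
\]

(2) Put $n=v_1+v_3+1=p-1-v_2$. By the proof of (1), the differences
$\Phi_{v+e_3}-\Phi_{v+e_2}$ and $\Phi_{v+e_1}-\Phi_{v+e_2}$ are constant
multiples of $t^{-v_1}(1-t)^n$ and $t^{-v_1-1}(1-t)^n$. The leading terms of
their derivatives at $t=1$ show that both constants equal
$(-1)^{v_1+1}v_1!\,v_3!/n!$. By Wilson's theorem this is congruent to
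$(-1)^{v_3+1}v_1!\,v_2!\,v_3!$. This gives the first and third formulas, and
$X+Y+Z=0$ gives the second.

(3) By (2), $\Phi_u-\Phi_{u'}\equiv Z\sum_{r=i}^{i'-1}M_{(r,i+j-1-r,k)}$.

(4) By (2), $\Phi_{u'}-\Phi_u\equiv
YM_{(i,j,k-1)}-XM_{(i+1,j,k-2)}-XM_{(i+1,j+1,k-3)}$.
\end{proof}

\subsection{A congruence for the integrals}

For an interior point $\lambda$ and $P\in\C_A(\mathbf{C}_p)$, let
$I_\lambda(P)=\int_O^P\omega_\lambda$ be the Coleman integral. We need the
following properties \cite{Col85,CdS}. The integral is Galois equivariant, and
on each residue disc it is a formal primitive of $\omega_\lambda$. If $[P-Q]$
has finite order, then $I_\lambda(P)=I_\lambda(Q)$. On the complement $V$ of
finitely many closed discs lying in distinct residue discs, integration is
defined for all analytic differentials. There it is linear, satisfies
$\int_Q^Pdf=f(P)-f(Q)$, and is compatible with pullback by analytic maps.
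Finally, the de Rham cohomology of $V$ is that of the curve with one point
removed from each disc \cite{ColRec}.

For $t\in W^\times$, put $\delta(t)=(\sigma t-t^p)/(pt^p)\in W$.

\begin{proposition}\label{cong}
Let $\lambda\in\Delta_u$ be an interior point, and let $\mu$ be the interior
point $p\lambda-u$. There is a constant $\gamma$ with $|\gamma|\le1$ such that
the function
\[
\psi_\lambda(P)=p^{-1}\sigma(I_\lambda(P))-\gamma I_\mu(P)
\]
on $\C_A(W)$ satisfies
\[
\psi_\lambda(P)\equiv w_\lambda(P)^p\bigl(\Phi_u(t(P))+\delta(t(P))\bigr)
\]
whenever $P$ does not reduce to a cusp.
\end{proposition}

\begin{proof}
Such a point lifts to $F_N(W)$, so we may assume that $\C_A=F_N$. Write
$\lambda=(a,b,c)$, $u=(i,j,k)$, $w=w_\lambda$ and $z=1-t$.

\case{Step 1}{A lift of Frobenius.}
Put $R=(1-t^p)/(1-t)^p$. Then $R=1+p\varepsilon$, where $\varepsilon$ is an
integral combination of $z^{-1},\dots,z^{1-p}$. Take $r_0<1$ close to $1$, and
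let $V\subset F_N$ be the region $|z|>r_0$, including the points above $\infty$.
The formula $\phi(x,y)=(x^p,y^pR^{1/N})$ defines an analytic lift of Frobenius
$\phi\colon V\to F_N$, and
\begin{equation}\label{pull}
p^{-1}\phi^*\omega_\lambda=w^pR^{b-1}\,dt/t,\qquad
\omega_\mu=w^pt^{-i}(1-t)^{i+k}\,dt/t.
\end{equation}
Both forms lie in the $\mu$-eigenspace for $G$. Residues above $t=1$ contribute
to $H^1_{\mathrm{dR}}(V)$ only characters whose second coordinate is zero. So
the $\mu$-eigenspace of $H^1_{\mathrm{dR}}(V)$ is spanned by $\omega_\mu$, and
\[
p^{-1}\phi^*\omega_\lambda=\gamma\omega_\mu+df
\]
for a constant $\gamma$ and an analytic function $f$ on $V$ in the
$\mu$-eigenspace. The character $\mu$ is nontrivial on the stabilizer of each
cusp, so $f$ vanishes at the cusps above $0$ and $\infty$. Integrating from
$O=\phi(O)$ gives
\begin{equation}\label{fe}
f=p^{-1}I_\lambda\circ\phi-\gamma I_\mu.
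\end{equation}

The function $h=f/w^p$ is $G$-invariant, so it is a function of $t$ on
$|z|>r_0$. Its only poles are at $0$ and $\infty$, of orders at most
$\lfloor pa\rfloor=i$ and $\lfloor pc\rfloor=k$. Hence $h=h_0+h_1$, where $h_0$
is a Laurent polynomial in $t$ with exponents in $[-i,k]$, and $h_1$ is a series
in strictly negative powers of $z$.

\case{Step 2}{$h_0(1)$ and the coefficients of $h_1$ are divisible by $p$.}
These numbers are the coefficients of $z^n$, $n\le0$, in the Laurent expansion
of $h$ on $r_0<|z|<1$. We compute this expansion from \eqref{fe}, in the residue
disc of the cusp $(1,0)$. Both $I_\lambda$ and $I_\mu$ vanish at that cusp.
Writing $(1-z)^{a-1}=\sum c_nz^n$ with $c_n\in\Z_p$, we have
$I_\lambda=-\sum c_nz^{n+b}/(n+b)$. Thus
\[
\frac{I_\lambda\circ\phi}{p\,w^p}
=-(1-z)^{-pa}\sum_{n\ge0}c_nz^{pn+p}\,\frac{R^{n+b}}{p(n+b)}.
\]
For nonzero $s\in\Z_p$,
\[
\frac{R^s}{ps}=\frac1{ps}+\varepsilon
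+\sum_{m\ge2}\binom{s-1}{m-1}\frac{p^{m-1}}{m}\,\varepsilon^m.
\]
The last sum has coefficients in $p\Z_p$, since $p$ is odd. The first two terms
contribute only positive powers of $z$, since $z^p\varepsilon\in z\Z[z]$. Also
$I_\mu/w^p$ is a power series divisible by $z^{p-j}$. This proves the claim.

\case{Step 3}{$|\gamma|\le1$ and $h_0\equiv\Phi_u$.}
By \eqref{pull},
\[
th'+p\,(tw'/w)\,h=R^{b-1}-\gamma t^{-i}(1-t)^{i+k}.
\]
Consider this on $|t|=|z|=1$, where $|tw'/w|\le1$ and $R\equiv1$. Suppose that
$\gamma$ or some coefficient of $h_0$ is not integral. Divide by one of these
numbers of largest absolute value, and reduce. We get a nonzero pair
$(\tilde h,\tilde\gamma)$ with
\[
t\tilde h'=-\tilde\gamma t^{-i}(1-t)^{i+k},\qquad \tilde h(1)=0.
\]
The constant term gives $\tilde\gamma=0$. The exponents of $\tilde h$ lie
strictly between $-p$ and $p$, so $\tilde h=0$, a contradiction. We may
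therefore reduce the equation as it stands. Its constant term gives
$\gamma\equiv(-1)^i\binom{i+k}{i}^{-1}$, and then $h_0\equiv\Phi_u$.

\case{Step 4}{Conclusion.}
By \eqref{fe}, $\psi_\lambda(P)=f(P)+p^{-1}\int_{\phi P}^{\sigma P}\omega_\lambda$.
The first term is congruent to $w(P)^p\Phi_u(t(P))$. The points $\phi P$ and
$\sigma P$ of $F_N(W)$ agree modulo $p$, and $t$ is a parameter on their residue
disc. Integrating term by term, we find that the second term is congruent to
$w(P)^p\delta(t(P))$.
\end{proof}

\subsection{Bounding the number of torsion points}

\begin{corollary}\label{sieve}
Let $p$ be admissible for $A$. Reduction maps $T(A)$ injectively into
$\Fb\setminus\{0,1\}$. If $u\ne u'$ are digits of $A$, the image consists of
roots of $\Phi_u-\Phi_{u'}$, and so
\[
\#T(A)<\|u-u'\|.
\]
In particular, $T(A)$ is empty if $A$ has two adjacent digits.
\end{corollary}

\begin{proof}
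By Lemma \ref{unram}, the cuspidal packet lies in $\C_A(W)$, so reduction is
injective on it. Since $G$ acts transitively on the fibres of $t$ modulo $p$,
the first assertion follows. Every $\psi_\lambda$ vanishes on the packet. So
Proposition \ref{cong} gives $\Phi_u(t)\equiv-\delta(t)\equiv\Phi_{u'}(t)$ for
$t\in T(A)$. Now apply Lemma \ref{phi}(1).
\end{proof}

\section{Torsion points on $\C_A$}

In the tables below, an interior point $\lambda$ is recorded as $N\lambda$, and
its digit is $\lfloor p\lambda\rfloor$.

\subsection{The curves with exceptional torsion points}

\begin{proposition}\label{exc}
For each group in Theorem \ref{main}, the set $T(A)$ is as stated there.
\end{proposition}

\begin{proof}
We first show that the listed values occur, using Lemma \ref{basic}(3).

For $D_N$, the points with $t=1/2$ are hyperelliptic branch points. Coleman
\cite[pp.~206--207]{Col86} showed that $(\sqrt[5]4,\sqrt5)$ is a torsion point
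of $y^2=x^5+1$. This gives $-4\in T([2,5,3])$. The curve $v^5=t(1-t)$ is
isomorphic to this one by $y=1-2t$ and $x^5=-4v^5$, so
$(1\pm\sqrt5)/2\in T(D_5)$.

For $[4,3,5]$, the automorphism $(x,y)\mapsto((2-x)/(x+1),\sqrt3\,y/(x+1))$ of
$y^4=x^3+1$ sends the cusp $(0,1)$ to $(2,\sqrt3)$, where $t=-8$.

The curve of $[1,3,4]$ is $y^2=x^5+x$ with $x^4=X/Y$. Its branch points are the
vertices of an octahedron, whose face centres are the roots of $x^8-14x^4+1$.
These correspond to $16t(1-t)=1$. A rotation about two opposite face centres
lifts to an automorphism of order $3$ with four fixed points, so the quotient has
genus $0$. Each fixed point $P$ therefore satisfies $3P\sim3\iota P$, where
$\iota$ is the hyperelliptic involution. Hence $6P\sim3K$.

For the next two groups, let $x,y,z$ be the monomials $X^aY^bZ^c$ attached to
the three interior points; they give the canonical embedding. For $[1,2,4]$, the
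points $(1,2,4)/7$, $(4,1,2)/7$, $(2,4,1)/7$ give the Klein quartic
$x^3y+y^3z+z^3x=0$. Its automorphism group is transitive on the $24$ flexes,
which include the three cusps. The Hessian is proportional to
\[
xy^5+yz^5+zx^5-5x^2y^2z^2=XYZ\,(t^3-8t^2+5t+1).
\]
For $[1,5,2]$, the points $(1,5,2)/8$, $(5,1,2)/8$, $(2,2,4)/8$ give
$xy(x^2+y^2)+z^4=0$, that is, $(x+y)^4-(x-y)^4+8z^4=0$. The points with $t=1/2$
are those with $x=\pm y$, and they satisfy $4P\sim K$.

Each of the five interior points of $A_{16}$ belongs to $[1,1,6]$ or to
$[1,5,2]$. So the map from its jacobian to the product of theirs has finite
kernel, and $T(A_{16})=T([1,1,6])\cap T([1,5,2])$.

For the upper bounds, apply Corollary \ref{sieve} as follows.
\[
\begin{array}{c|c|c|c|c}
A&p&\text{interior points}&\text{digits}&\#T(A)\le\\ \hline
{[1,1,3]}&11&(1,1,3),(2,2,1)&(2,2,6),(4,4,2)&3\\
{[1,1,4]}&7&(1,1,4),(2,2,2)&(1,1,4),(2,2,2)&1\\
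{[1,1,7]}&5&(2,2,5),(4,4,1)&(1,1,2),(2,2,0)&1\\
{[2,5,3]}&11&(2,5,3),(4,5,1)&(2,5,3),(4,5,1)&1\\
{[1,3,4]}&11&(1,3,4),(3,1,4)&(1,4,5),(4,1,5)&2\\
{[1,2,4]}&11&(1,2,4),(2,4,1)&(1,3,6),(3,6,1)&4\\
{[1,5,2]}&5&(1,5,2),(2,2,4)&(0,3,1),(1,1,2)&1\\
{[4,3,5]}&5&(4,3,5),(8,3,1)&(1,1,2),(3,1,0)&1
\end{array}
\]
A fourth element of $T([1,2,4])$ would be rational, which Corollary \ref{odd}
forbids.

It remains to treat $D_N$ when $N\ge7$ is divisible by neither $6$ nor $9$.
Passing to a subgroup, we may assume that $N$ is $8$, $10$, $15$, $25$ or a
prime. Take $p=7$ if $N=15$, and $p=3$ otherwise. Then $p$ is admissible and
$N>2p$, so each of the intervals $(0,\frac1{2p})$ and $(\frac1p,\frac3{2p})$
contains a multiple of $1/N$. Thus $(0,0,p-1)$ and $(1,1,p-3)$ are digits of
$D_N$, and $\#T(D_N)\le1$.
\end{proof}

\subsection{Three infinite families}

\begin{lemma}\label{side}
Suppose that $A\cap S=S_n$ has prime index $m$ in $A$. Then $T(A)$ is empty if
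some odd prime $p\nmid\#A$ satisfies one of the following:
\begin{enumerate}
\item $m=2$ and $n>2p$;
\item $m=3$, $n>3p/2$ and $p\in\{5,7\}$;
\item $m\ge5$, $n\ge5$ and $p=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $c\in\frac1m\Z$ with $0<pc<p-1$, and write $\{pc\}$ for the fractional part
of $pc$. The numbers $a$ with $(a,1-a-c,c)\in\Lambda$ form a coset of
$\frac1n\Z$. If $n(1-\{pc\})>p$, then for each of $i=0,1$ one of them satisfies
$i<pa<i+1-\{pc\}$. This gives the adjacent digits $(i,p-1-i-k,k)$, where
$k=\lfloor pc\rfloor$.

In (1), take $c=1/2$. In (2), take $c=2/3$ for $p=5$ and $c=1/3$ for $p=7$, so
that $\{pc\}=1/3$. In (3), take $c=\lceil m/3\rceil/m$, so that $\{3c\}\le2/7$.

We must check admissibility when $p=3$. In (1), $\C_A$ is a double cover of the
rational curve $\C_{S_n}$, and it has at least three interior points. In (3),
there are at least three interior points with $c=1/m$ and two with $c=2/m$, so
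$g\ge5$.
\end{proof}

\begin{lemma}\label{diag}
Suppose that $A\cap D=D_n$ has index $2$ in $A$, where $n\ge7$ and $3\nmid n$.
Then $T(A)$ is empty unless $A=A_{16}$.
\end{lemma}

\begin{proof}
There are at least three interior points with $a=b$, and at least one on each of
the lines $a-b=\pm1/2$. So $p=3$ is admissible. Some multiple of $1/n$ lies in
$(1/3,1/2)$, so $(1,1,0)$ is a digit of $A$.

The numbers $b$ with $(b+\frac12,b,\frac12-2b)\in\Lambda$ form one of the cosets
$\frac1{2n}+\frac1n\Z$ and $\frac1n\Z$. If $n$ is odd, we may assume that it is
the first, by exchanging $a$ and $b$. A value $b\in(0,1/12)$ gives the digit
$(1,0,1)$, which is adjacent to $(1,1,0)$. Such a value exists unless the coset
is $\frac1n\Z$ and $n\in\{8,10\}$. If $n=10$, then $b=1/5$ gives the adjacent
digit $(2,0,0)$. If $n=8$, then $A=A_{16}$.
\end{proof}

\begin{lemma}\label{noside}
Suppose that $\#A\ge11$ is prime to $6$ and that no nonzero element of $A$ has a
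zero coordinate. Then $T(A)$ is empty unless $A$ is diagonal.
\end{lemma}

\begin{proof}
Each coordinate is an isomorphism $A\to\frac1N\Z/\Z$, and $g=(N-1)/2\ge5$. So
$p=3$ is admissible. For $\chi\in A$, let $f(\chi)=f(-\chi)$ be the number of
coordinates that lie in $(1/3,2/3)$ modulo $1$. That interval contains at least
$(N-1)/3$ multiples of $1/N$, so $\sum_{\chi\ne0}f(\chi)\ge N-1$.

Some $\chi\ne0$ has $f(\chi)=0$. For $N\ge13$ this follows from Minkowski's
theorem: the hexagon $|a|,|b|,|a+b|<1/3$ has area $1/3$, and the projection of
$\Lambda$ to the $(a,b)$-plane has covolume $1/N$. For $N=11$, the group is
$[1,1,9]$ or $[1,2,8]$ up to permutation, and the given generator works. It
follows that some other $\chi'$ has $f(\chi')\ge2$.

After changing signs, $\chi$ and $\chi'$ lift to interior points. Their digits
are permutations of $(2,0,0)$ and of $(1,1,0)$. Hence $\#T(A)\le1$, and
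Corollary \ref{odd} applies.
\end{proof}

\subsection{Some remaining curves}

\begin{proposition}\label{small}
The set $T(A)$ is empty for $[1,4,10]$, for $[3,7,5]$, and for every group in
Tables 1 and 2.
\end{proposition}

\[
\begin{array}{c|c|c|c}
\multicolumn{4}{c}{\text{Table 1}}\\[3pt]
A&p&\text{interior points}&\text{digits}\\ \hline
\Gamma[4]&5&(1,1,2),(1,2,1)&(1,1,2),(1,2,1)\\
\Gamma[2]+S_3&7&(1,2,3),(2,1,3)&(1,2,3),(2,1,3)\\
\Gamma[3]+S_2&7&(2,2,2),(1,3,2)&(2,2,2),(1,3,2)\\
{[1,5,6]}&5&(1,5,6),(3,3,6)&(0,2,2),(1,1,2)\\
{[1,4,9]}&3&(5,6,3),(11,2,1)&(1,1,0),(2,0,0)\\
{[1,3,12]}&3&(1,3,12),(2,6,8)&(0,0,2),(0,1,1)\\
{[1,2,13]}&3&(1,2,13),(3,6,7)&(0,0,2),(0,1,1)\\
{[4,5,9]}&5&(4,5,9),(8,1,9)&(1,1,2),(2,0,2)\\
{[8,7,5]}&3&(8,7,5),(8,2,10)&(1,1,0),(1,0,1)\\
{[1,14,5]}&3&(1,14,5),(2,8,10)&(0,2,0),(0,1,1)\\
{[2,5,14]}&5&(2,5,14),(5,2,14)&(0,1,3),(1,0,3)\\
{[1,13,10]}&5&(1,13,10),(6,6,12)&(0,2,2),(1,1,2)\\ \hline
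{[1,2,6]}&5&(1,2,6),(2,4,3)&(0,1,3),(1,2,1)\\
{[6,1,14]}&5&(6,1,14),(9,5,7)&(1,0,3),(2,1,1)\\
{[1,9,11]}&5&(1,9,11),(2,18,1)&(0,2,2),(0,4,0)\\
{[1,4,16]}&11&(2,8,11),(3,12,6)&(1,4,5),(1,6,3)
\end{array}
\]
\[
\begin{array}{c|c|c|c|c}
\multicolumn{5}{c}{\text{Table 2}}\\[3pt]
A&p&\text{interior points}&\text{digits}&\text{form from Lemma \ref{phi}(4)}\\ \hline
{[1,2,7]}&11&(1,2,7),(2,4,4)&(1,2,7),(2,4,4)&30Y^2-10YZ-6Z^2\\
{[1,3,11]}&11&(1,3,11),(2,6,7)&(0,2,8),(1,4,5)&42Y^2-6YZ-3Z^2\\
{[1,2,12]}&17&(1,2,12),(2,4,9)&(1,2,13),(2,4,10)&132Y^2-22YZ-6Z^2\\
{[1,4,7]}&7&(1,4,7),(2,8,2)&(0,2,4),(1,4,1)&6Y^2-2YZ-3Z^2\\
{[1,2,9]}&13&(1,2,9),(2,4,6)&(1,2,9),(2,4,6)&56Y^2-14YZ-6Z^2\\
{[1,2,9]}&13&(2,4,6),(3,6,3)&(2,4,6),(3,6,3)&20Y^2-12YZ-15Z^2
\end{array}
\]

\begin{proof}
We use Corollary \ref{sieve} throughout. In Table 1, the rows with $p=3$ have
genus $6$ or $7$, so every prime shown is admissible. The first twelve rows have
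adjacent digits. The last four give $\#T(A)\le1$, and Corollary \ref{odd}
applies.

The first three groups in Table 2 contain $[1,2,2]$, $[1,3,1]$ and $[1,2,2]$
respectively, which are diagonal of order $5$. By Proposition \ref{exc}, the
only candidates are one rational value and one conjugate pair. The pair is cut
out by
\[
Y^2+3YZ+Z^2,\qquad Y^2-YZ-Z^2,\qquad Y^2+3YZ+Z^2
\]
respectively. In no case is this form proportional modulo $p$ to the one in the
table, so the pair does not lie in $T(A)$. For $[1,2,7]$ the rational value has
$Y=Z$, and $30-10-6\not\equiv0\pmod{11}$. For the other two groups it is excluded
by Corollary \ref{odd}.

The group $[1,4,7]$ contains $[1,4,1]$, so the only candidate is
$(X:Y:Z)=(1:-2:1)$. There the form takes the value $25\not\equiv0\pmod7$. For
$[1,2,9]$, the sum of the two forms is congruent to $-2(Y^2-9Z^2)$ modulo $13$.
At $(Y,Z)=(\pm3,1)$ the first form is congruent to $1$ and $7$, so there is no
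common root.

For $[1,4,10]$, take $p=17$. The points $(1,4,10)/15$ and $(2,8,5)/15$ have
digits $(1,4,11)$ and $(2,9,5)$. The group is symmetric in $a$ and $b$, so
$(4,1,11)$ and $(9,2,5)$ are digits as well. With $s=X/Y+Y/X$, Lemma
\ref{phi}(3) gives
\[
3s+2=0,\qquad 56(s^3-3s)+21(s^2-2)+12s+10=0.
\]
The first equation forces $s=5$, and then the left side of the second is $15$
modulo $17$.

For $[3,7,5]$, put $q=Y/X$ and use Lemma \ref{phi}(3) twice. At $p=7$, the
points $(3,7,5)/15$ and $(9,1,5)/15$ have digits $(1,3,2)$ and $(4,0,2)$. They
give $3q^2+q+1=0$, which has no root in $\mathbf{F}_7$. So if $T(A)$ is not
empty, it is a conjugate pair in a quadratic field in which $7$ is inert. By
Lemma \ref{unram}, this field is unramified at all primes other than $3$ and
$5$, so it lies in $\Q(\mu_{15})$. Since $7\cdot13\equiv1\pmod{15}$, the prime
$13$ is also inert. At $p=13$, the points $(3,7,5)/15$ and $(6,4,5)/15$ have
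digits $(2,6,4)$ and $(5,3,4)$. They give $3q^2+3q+5=0$, whose roots $4$ and $8$
lie in $\mathbf{F}_{13}$. The two conjugates therefore have the same reduction
at $13$, contradicting injectivity.
\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be any finite subgroup of $\Gamma$ with $T(A)\ne\emptyset$. By
Proposition \ref{exc}, it suffices to show that $g\le1$ or that $A$ is in the
table. Every subgroup of $A$ also has nonempty $T$. In particular, $A$ contains
none of the groups in Proposition \ref{small}, which we call \emph{forbidden}.
We permute coordinates freely.

\case{Case A}{$A\supseteq S_\ell$ for a prime $\ell\ge5$.}
We may assume that $A\not\subset S$. Let $m$ be any prime dividing
$[A:A\cap S]$. Choose $\alpha\in A$ of $m$-power order whose last coordinate has
order $m$. Put $A'=S_\ell+\langle\alpha\rangle$ and $n=\#(A'\cap S)$. Only the
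primes $\ell$ and $m$ divide $\#A'$. So Lemma \ref{side} excludes $A'$ unless
$(n,m)$ is $(5,3)$, $(7,3)$ or $(5,2)$. In these cases $\alpha$ has order $m$.

If $m=3$, then $\langle\alpha\rangle$ is $D_3$ or a side group. So $A'$ is one of
$[1,4,10]$, $[3,7,5]$, $[2,5,14]$, $[6,1,14]$, all of which are forbidden.
Therefore $A/(A\cap S)$ is a cyclic $2$-group, and $A'$ is a permutation of
$[2,5,3]$.

If $A\supseteq S_{5q}$ for a prime $q$, then Lemma \ref{side}(1) excludes
$S_{5q}+\langle\alpha\rangle$, with $p=7$ if $q=3$ and $p=3$ otherwise. So
$A\cap S=S_5$. If $A\ne A'$, then $A$ contains the sum of $S_5$ and a cyclic
group of order $4$ meeting $S$ trivially. This sum is $[8,7,5]$ or $[1,14,5]$,
and both are forbidden. Hence $A=A'$.

\case{Case B}{The prime-to-$6$ part $A_0$ of $A$ is nontrivial and contains no
nontrivial side group.}
By Lemma \ref{noside}, and by inspection in orders $5$ and $7$, the group $A_0$
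is diagonal or equal to $[1,2,4]$. Adding an element of order $2$ or $3$ to
$[1,2,4]$ gives one of the forbidden groups $[1,4,9]$, $[1,9,11]$, $[1,4,16]$.
So in the second case $A=[1,2,4]$.

Suppose that $A_0\subset D$ and $A\not\subset D$. For some $m\in\{2,3\}$ there is
an element $\alpha\in A$ of $m$-power order on which $a-b$ has order $m$. Put
$A'=A_0+\langle\alpha\rangle$ and $n=\#(A'\cap D)$. If $n>5$ and $m=2$, Lemma
\ref{diag} excludes $A'$. If $n>5$ and $m=3$, then $T(A')=\{1/2\}$, contrary to
Corollary \ref{odd}. If $n=5$, then $A'$ is one of the forbidden groups
$[1,2,7]$, $[1,3,11]$, $[1,2,12]$. Hence $A$ is diagonal whenever $A_0$ is.

\case{Case C}{$A$ is a $3$-group.}
We claim that $A$ is a side group, a diagonal group, or $\Gamma[3]$, which has
genus $1$. This is clear if $3A=0$. Otherwise $A$ contains $S_9$, $D_9$, or the
forbidden group $[1,2,6]$. If it contains $S_9$, then $A\subset S$, by Lemma
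\ref{side}(2) with $p=5$. If it contains $D_9$, then $T(A)=\{1/2\}$, so $A$ is
diagonal by Corollary \ref{odd}.

\case{Case D}{$A$ is a $2$-group.}
The group $\Gamma[4]$ is forbidden, and its proper subgroups have genus at most
$1$. So we may assume that $A$ contains a cyclic group of order $8$. This is one
of $S_8$, $D_8$, $[1,3,4]$, $[1,5,2]$. If $A\supseteq S_8$, then $A\subset S$, by
Lemma \ref{side}(1) with $p=3$. Assume now that $A$ contains no side group of
order $8$.

If $A$ has exponent $8$, it is cyclic or the sum of a cyclic group and
$\Gamma[2]$. We have $[1,3,4]+\Gamma[2]\supset S_8$ and
$D_8+\Gamma[2]=[1,5,2]+\Gamma[2]=A_{16}$. So $A$ is in the table.

Otherwise $A$ contains a cyclic group of order $16$. Those that contain
$[1,3,4]$ or $[1,5,2]$ are permutations of the forbidden groups $[1,3,12]$ and
$[1,2,13]$. So this group contains $D_8$, and it equals $D_{16}$ by Lemma
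\ref{diag}. A second use of that lemma gives $A\subset D$.

\case{Case E}{$\#A=2^i3^j$ with $i,j\ge1$.}
If $A$ is not cyclic, it contains $\Gamma[2]+S_3$, $\Gamma[3]+S_2$ or
$\Gamma[2]+D_3$. The first two are forbidden. The third contains $[1,1,4]$ and
$[1,4,1]$, which force $X=Y=Z$, and this is impossible. So $A$ is cyclic, and we
may assume that $A[2]=S_2=D_2$. By Cases C and D, its $3$-part $A_3$ is a side
group or a diagonal group, and its $2$-part $A_2$ is $S_{2^i}$, $D_{2^i}$,
$[1,3,4]$ or $[1,5,2]$.

\case{Case E1}{$A[3]=S_3$.}
Then $A_3\subset S$. If $A\not\subset S$, then $A\cap S=S_n$ has index $2$ in
some subgroup of $A$, and $6\mid n$. For $n\ge12$ this contradicts Lemma
\ref{side}(1) with $p=5$. For $n=6$ the subgroup is the forbidden group
$[1,5,6]$. So $A\subset S$.

\case{Case E2}{$A[3]=D_3$.}
Then $A\supseteq D_6$, so $X=Y$ on $T(A)$. A diagonal group of order $9$ not
contained in $D$ would force $X=Z$ or $Y=Z$, so $A_3\subset D$. If
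$A_2\not\subset D$, then $A$ contains $S_4+D_3=[1,7,4]$ or
$[1,5,2]+D_3=[1,13,10]$. Both are forbidden, so $A\subset D$.

\case{Case E3}{$A[3]$ is a side group other than $S_3$.}
Since $[4,5,9]$ is forbidden, $j=1$. If $i=1$, then $g=1$. If $i\ge2$, then
$A[4]=S_4$, because $D_4+A[3]$ is a permutation of the forbidden group
$[1,2,9]$. So $A[12]$ is a permutation of $[4,3,5]$, and $T(A)$ consists of one
rational number. If $i\ge3$, then $A[8]$ is $S_8$ or $[1,3,4]$. The first
contradicts Lemma \ref{side}(2) with $p=5$. The second is impossible because
$T([1,3,4])$ has no rational element. So $A=A[12]$.
\end{proof}

\section{Torsion points with respect to an arbitrary basepoint}

Let $\Lambda_0\subset\Lambda$ be the lattice of vectors with coordinate sum
zero.

\begin{definition}
A \emph{height} is a linear form $H$ on $\mathbf{R}^3$ with
$H(\Lambda)=H(\Lambda_0)=\Z$. We may change its sign, add a multiple of $a+b+c$,
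and permute the coordinates. We use this freedom to arrange that
\[
H(e_1)=0,\qquad H(e_2)=s,\qquad H(e_3)=m,\qquad 0\le s\le m/2.
\]
Put $M=m-s$ and $L=\#A/m$. Choose a basis $\nu,\nu'$ of $\Lambda_0$ with
$H(\nu)=0$ and $H(\nu')=1$, and put $x=y_\nu$ and $y=y_{\nu'}$.
\end{definition}

The functions $x$ and $y$ identify the complement of the cusps with the curve
$1+Y/X+Z/X=0$ in a two-dimensional torus, also modulo any $p\nmid N$. This
equation has degree $m$ in $y$, so $x$ has degree $m$.

For $0<r<m$, let $\ell(r)$ be the length of the slice $\Delta\cap H^{-1}(r)$,
measured in multiples of $\nu$. The area of $\Delta$ with respect to $\Lambda_0$
is $\#A/2$, so
\begin{equation}\label{slice}
\ell(r)=Lr/s\quad(r<s),\qquad \ell(r)=L(m-r)/M\quad(r\ge s).
\end{equation}
For $0<k<L$, the set where $\ell(r)>k$ is an open interval of length $m(1-k/L)$.

\begin{proposition}\label{criterion}
Let $g\ge2$, let $p\ge5$ be a prime not dividing $N$, and let $H$ be a height
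with $M\ge2$. Suppose that one of the following holds:
\[
\text{\textup{(a)} } L>8p;\qquad
\text{\textup{(b)} } s=0\text{ and }L>4p;\qquad
\text{\textup{(c)} } m\ge3p\text{ and }L>3p.
\]
Then every torsion packet other than the cuspidal one is a single point.
\end{proposition}

We keep these hypotheses in the next two subsections.

\subsection{Lattice points and maps of degree at most $4$}

\begin{lemma}\label{lattice}
In cases \textup{(a)} and \textup{(b)}, there is a set of integers $r$, with
greatest common divisor $1$, having the following property. For each $r$ there
is a vector $q\in\Z^3$ such that $q-e_1$ and $q-e_2$ are digits, and each of
$\Delta_{q-e_1}$ and $\Delta_{q-e_2}$ contains interior points
$\lambda,\lambda+\nu$ with $H(p\lambda-q)=r$.

In case \textup{(c)}, every $\Delta_u$ contains interior points
$\lambda,\lambda+\nu,\lambda'$ with $H(\lambda'-\lambda)=\pm1$.
\end{lemma}

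\begin{proof}
Given $r$, we look for $q$ with sum $p$ such that $q_1,q_2\ge1$, $q_3\ge0$ and
$sq_2+mq_3\equiv-r\pmod p$. If $p\nmid s$, there is a solution with $q_3=0$
unless $r\equiv0$. If $p\mid s$, then $p\nmid m$, because $[\Lambda:\Z^3]$ is
prime to $p$. There is then a solution with $q_2=1$ unless $r\equiv M$. So we
need only avoid one residue class, which is that of $0$ or that of $M$.

The line $H(p\lambda-q)=r$ has integral height. It meets $\Delta_{q-e_1}$ and
$\Delta_{q-e_2}$ in segments of lengths $\ell(r)/p$ and $\ell(r+s)/p$. It
suffices that both lengths exceed $2$.

In case (a), this holds for $M/4\le r\le3M/4$, by \eqref{slice}. Take $r=1$ if
$M\le4$, and $r=2,3$ if $M\in\{5,6\}$. If $M\ge7$, the interval contains four
consecutive integers, and hence two consecutive integers outside the bad class.
In case (b), it holds for $1\le r\le M/2$. Take $r=1$ unless $M\equiv1\pmod p$,
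in which case $M\ge6$ and we take $r=2,3$.

In case (c), the slices of $\Delta_u$ of length greater than $k$ occupy an
interval of heights of length $(m/p)(1-kp/L)>3-k$, for $k=1,2$. So some integral
height has a slice of length greater than $2$, and a neighbouring integral
height has a slice of length greater than $1$.
\end{proof}

\begin{lemma}\label{gonal}
If $f$ is a nonconstant function on $\C_A$ of degree at most $4$, then $m\le4$
and $f$ is a rational function of $x$.
\end{lemma}

\begin{proof}
Put $k=\min\{4,m-1\}$. There are $k$ consecutive integers $r$ with $\ell(r)>4$.
Indeed, if $m\le5$, then $L>20$ and $\ell(r)\ge L/m$ for $r=1,\dots,m-1$. If
$m\ge6$, then $m(1-4/L)>4$, since $L>15$.

Let $\{P_i\}$ be a general fibre of $f$. The trace under $f$ of a holomorphic
differential is zero. So there are constants $c_i\ne0$ with
$\sum c_iy_\lambda(P_i)=0$ for all interior points $\lambda$. Group the $P_i$ by
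the value of $x$. Each of our $k$ slices contains four consecutive lattice
points. A Vandermonde determinant in $x$ shows that, for $\lambda$ in these
slices, the sum over each group vanishes. The points of a group have distinct
values of $y$, so a Vandermonde determinant in $y$ shows that each group has more
than $k$ points. But a group has at most $\min\{4,m\}$ points. Hence $m\le4$,
and the general fibre of $f$ is a union of fibres of $x$.
\end{proof}

\subsection{Proof of Proposition \ref{criterion}}

Suppose that $P\ne Q$ lie outside the cuspidal packet and that the class of
$\xi=P-Q$ has finite order. At most two pairs of points have this difference, so
$P$ and $Q$ are algebraic.

We first show that the order of $[\xi]$ is prime to $p$. By Lemma \ref{scalar},
$\tau_3\xi+\tau_{-1}\xi-2\xi$ is the divisor of a function of degree at most
$4$. Give the space of real divisors the inner product for which the points are
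orthonormal. If $m\le4$, let $\pi$ be the orthogonal projection whose kernel is
spanned by the fibres of $x$, taken with multiplicities. If $m\ge5$, let $\pi$
be the identity. Galois elements act by isometries that commute with $\pi$, and
Lemma \ref{gonal} gives
\[
\tau_3\pi\xi+\tau_{-1}\pi\xi=2\pi\xi.
\]
By strict convexity, $\pi(\tau_{-1}\xi-\xi)=0$. When $m\le4$, the multiplicities
in the fibres of $x$ divide $12$. So in all cases $12(\tau_{-1}\xi-\xi)$ is
principal. The $p$-primary part of $[\xi]$ is therefore killed by $24$, and so it
is zero. In particular, inertia at $p$ fixes $[\xi]$.

For $B\in\C_A(W)$ not reducing to a cusp, let $\alpha_u(B)\in\Fb$ be the
reduction of $\Phi_u(t(B))+\delta(t(B))$. By Lemma \ref{phi}(1), it cannot
vanish for two adjacent digits. So Lemma \ref{lattice} implies:
\begin{equation}\label{nonzero}
\text{for some $u$ with $\alpha_u(B)\ne0$, the triangle $\Delta_u$ contains
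interior points $\lambda$, $\lambda+\nu$.}
\end{equation}

\case{Case A}{$P,Q\in\C_A(W)$.}
Then $\bar P\ne\bar Q$. Also $\psi_\lambda(P)=\psi_\lambda(Q)$ for every interior
point $\lambda$ that lies in some $\Delta_u$.

\case{Case A1}{Neither point reduces to a cusp.}
The formula $\rho(v)=y_v(\bar P)/y_v(\bar Q)$ defines a nontrivial character of
$\Lambda_0$. Proposition \ref{cong} gives
\begin{equation}\label{pair}
\rho(\lambda-e_2)^p\,\alpha_u(P)=\alpha_u(Q)\qquad
(\lambda\in\Lambda\cap\Delta_u).
\end{equation}
By \eqref{nonzero}, $\rho(\nu)=1$, so $\rho$ factors through $H$. In case (c),
the same argument gives $\rho(\lambda'-\lambda)=1$, so $\rho$ is trivial, a
contradiction.

In cases (a) and (b), take $r$, $q$ and $\lambda$ as in Lemma \ref{lattice}. The
equations \eqref{pair} for $u=q-e_1$ and $u=q-e_2$ have the same factor
$\rho(\lambda-e_2)^p$. By Lemma \ref{phi}(2), $\alpha_{q-e_1}-\alpha_{q-e_2}$ is
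a nonzero constant times $y_{pe_2-q}$. Subtracting the two equations gives
$\rho(p\lambda-q)=1$. So the order of $\rho$ divides each $r$, and again $\rho$
is trivial.

\case{Case A2}{Exactly one point, say $Q$, has the same reduction as a cusp
$C$.}
Let $z$ be a local parameter along $C$ over $W$, and let $\kappa_\lambda\in W$
be the value of $\omega_\lambda/dz$ at $C$. Since $z(Q)\in pW$, integration term
by term gives $\psi_\lambda(Q)\equiv(\kappa_\lambda z(Q)/p)^p$. Choose $\lambda$
by \eqref{nonzero} with $B=P$. Then $\psi_\lambda(P)$ and
$\psi_{\lambda+\nu}(P)$ are units, so $\kappa_\lambda$ and
$\kappa_{\lambda+\nu}$ are units. Taking ratios gives $x(\bar P)=x(\bar C)$.

In particular, $x$ has no zero or pole at $\bar C$, so a coordinate of $\nu$
vanishes. As $\nu$ is primitive, some power of $x$ is then, up to sign, the ratio
of two of $X,Y,Z$. Hence $t(\bar P)=t(\bar C)$, a contradiction.

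\case{Case A3}{$P$ and $Q$ have the same reductions as cusps $C$ and $C'$.}
The class of $P-C-Q+C'$ is torsion and has trivial reduction, so $P+C'\sim Q+C$.
If these divisors are equal, then $P=C$. If not, the curve is hyperelliptic and
$P$ is the image of $C'$ under its involution. Either way, $P$ lies in the
cuspidal packet.

\case{Case B}{Some element $\tau$ of inertia moves $P$ or $Q$.}
For any such $\tau$, the divisors $\tau P+Q$ and $P+\tau Q$ are distinct and
equivalent. So the curve is hyperelliptic, with involution $\iota$, and
$\tau P=\iota Q$. An element fixing $P$ also fixes $Q$. Hence the conjugates of
$P$ under inertia are exactly $P$ and $P'=\iota Q\ne P$. They have the same
reduction, and $[P+P'-2C]$ is torsion for every cusp $C$.

If $\bar P=\bar C$ for a cusp $C$, this class lies in $\J_A(W)$ and has trivial
reduction. So $P+P'\sim2C$, which forces $P=C$ or $P=Q$. Thus $\bar P$ is not a
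cusp.

By Lemma \ref{gonal}, $m=2$, and so $s=0$. The interior points have the form
$(a,\frac12-a,\frac12)$, and $\nu=\pm(1,-1,0)/L$. Write $t(P)=t_0+\eta$ and
$t(P')=t_0-\eta$, with $t_0\in W$ and $\eta^2\in pW$. Let $B\in\C_A(W)$ be the
point of the same residue disc with $t(B)=t_0$. Expanding
$I_\lambda(P)+I_\lambda(P')=0$ about $B$ gives
\[
I_\lambda(B)+\frac{\eta^2}2\,\Bigl(\frac{w_\lambda}t\Bigr)'(B)\in p^2W,
\qquad\text{where}\qquad
\Bigl(\frac{w_\lambda}t\Bigr)'=w_\lambda\,\frac{a-1+3t/2}{t^2(1-t)}.
\]
In particular, every $I_\mu(B)$ lies in $pW$. By Proposition \ref{cong}, there is
a constant $\kappa\in\Fb$, independent of $u$ and $\lambda$, such that
\[
\alpha_u(B)=\kappa\,(\bar a-1+3\bar t_0/2)^p\qquad
(\lambda\in\Lambda\cap\Delta_u).
\]
Choose $u$ and $\lambda$ by \eqref{nonzero}. The values of $\bar a$ for $\lambda$
and $\lambda+\nu$ differ, so $\kappa=0$. Then $\alpha_u(B)=0$, a contradiction.
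\qed

\subsection{Proof of Theorem \ref{second}}

Let $p\ge5$ be the least prime not dividing $N$, among the primes at least $5$.
The product $\Pi$ of the primes in $[5,p)$ divides $N$. By Bertrand's postulate
and induction, $\Pi>3p$ for $p\ge11$, $\Pi>16p^2$ for $p\ge17$, and $\Pi>24p^2$
for $p\ge19$.

\case{Case A}{$\#A>5005$.}
Then $\#A>24p^2$. This is clear for $p\le13$ and for $p\ge19$, and for $p=17$ we
have $\#A\ge2\cdot5005$.

Describe a linear form on $\Lambda_0\otimes\mathbf{R}$ by its values $(h_1,h_2)$
on $e_1-e_3$ and $e_2-e_3$. The forms that are integral on $\Lambda_0$ make up a
lattice of covolume $\#A$. The region $|h_1|,|h_2|,|h_1-h_2|\le r$ has area
$3r^2$. So Minkowski's theorem gives a height with $3m^2\le4\,\#A$. If $m<3p$,
then $L>8p$. If $m\ge3p$, then $L^2\ge\frac34\#A>9p^2$. Proposition
\ref{criterion} therefore applies if $M\ge2$.

If $M=1$, then $(m,s)=(2,1)$, since $g>0$. In that case $A$ is diagonal, and
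$\C_A$ is isomorphic to $y^2=x^N+1$. The isomorphism preserves the cuspidal
packet by Lemma \ref{basic}(3), so we are reduced to Case B.

\case{Case B}{$\C_A$ is $y^n=x^d+1$ with $\max\{n,d\}\ge45$.}
We may assume that $d\ge n$. The height $nb$ has $m=n$, $s=0$ and $L=d$. By
Proposition \ref{criterion}(b), it suffices to show that $d>4p$. This is clear
for $p\le11$, and for $p\ge17$ it follows from $d^2\ge\Pi$. If $p=13$ and
$d\le52$, then $385\mid nd$ forces $n=35$ and $11\mid d$, which is impossible for
$45\le d\le52$.

\case{Case C}{$\C_A=F_N$ with $N\ge21$.}
The height $Nc$ has $s=0$ and $m=L=N$. We have $N>3p$: if $p=5$ this is clear, if
$p=7$ then $N\ge25$, and if $p\ge11$ then $N\ge\Pi$. So Proposition
\ref{criterion}(c) applies. \qed

\end{document}
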